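\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence for 3D irrotational Chaplygin gases\\ with weakly decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
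Gao and Yin proved that the 3D compressible Euler equations of Chaplygin gases have a global classical solution if the initial perturbation of a rest state is irrotational and small in a Sobolev space with weight $\w x^{1+\mu}$, $0<\mu<1/2$. We give a short proof of their theorem, including all of its estimates, and improve the pointwise decay to $(1+t+|x|)^{-1}(1+|t-|x||)^{-\mu}$. Once the quadratic terms have been removed by a good unknown, one application of the Cauchy--Schwarz inequality on the backward light cone closes a bootstrap for a single quantity. Global existence and decay are obtained with no Lorentz vector fields, Strichartz estimates, frequency decompositions, or null structure of the cubic terms.

\medskip
\noindent\textbf{Keywords.} Chaplygin gases, weakly decaying data, good unknown, Kirchhoff's formula, global existence.
\end{abstract}

\tableofcontents

\section{Introduction}

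\subsection{Main results and remarks}

An isentropic Chaplygin gas in $\R^3$, with density $\rho$ and velocity $v$, is governed by
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\Div(\rho v)=0,\\
&\p_t(\rho v)+\Div(\rho v\otimes v)+\nabla p=0,\qquad p=P_0-D/\rho,\\
&(\rho,v)(0,x)=(\bar\rho+\ve\rho_0(x),\ve v_0(x)).
\end{aligned}
\right.
\end{equation}
The constants $P_0,D,\bar\rho$ are positive, and we take $D=\bar\rho^2$, so that sound travels with unit speed in the rest state. All characteristic fields of this system are linearly degenerate. Majda \cite[p.~89]{Majda} conjectured that for such systems a classical solution typically persists unless the solution itself blows up. We consider small irrotational perturbations. Fix $0<\mu<1/2$ and an integer $N\ge15$, and suppose that
\begin{equation}\label{dataE}
\rot v_0=0,\qquad \|(\rho_0,v_0)\|_{H^N}+\sum_{|a|\le13}\|\w x^{1+\mu}\nabla^a(\rho_0,v_0)\|_{L^2}\le1 .
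\end{equation}
Decay is measured with the weights $A=1+t+|x|$ and $B=1+|t-|x||$.

\begin{theorem}\label{thm1}
There are $\ve_0,C>0$ such that, if \eqref{dataE} holds and $0<\ve<\ve_0$, then \eqref{Euler} has a global classical solution with $(\rho-\bar\rho,v)\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$ and $\rho>\bar\rho/2$. For all $t\ge0$ and $x\in\R^3$,
\begin{align}
\|(\rho-\bar\rho,v)(t)\|_{H^N}&\le C\ve(1+t)^{\mu/100},\label{E1}\\
\sum_{|a|\le9}|\nabla^a(\rho-\bar\rho,v)(t,x)|&\le C\ve A^{-1}B^{-\mu}.\label{E2}
\end{align}
\end{theorem}

For a potential flow, Bernoulli's law gives
\begin{equation}\label{Bernoulli}
v=\nabla\phi,\qquad \rho=\bar\rho\,(1+2\p_t\phi+|\nabla\phi|^2)^{-1/2},
\end{equation}
and conservation of mass becomes the wave equation in the problem
\begin{equation}\label{wave}
\left\{
\begin{aligned}
&\Box\phi=\cN:=2\p_t\phi\,\Delta\phi-2\nabla\phi\cdot\nabla\p_t\phi+\cC,\qquad
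\cC:=|\nabla\phi|^2\Delta\phi-\sum_{j,k=1}^3\p_j\phi\,\p_k\phi\,\p_j\p_k\phi,\\
&(\phi,\p_t\phi)(0,x)=\ve(\phi_0,\phi_1)(x),
\end{aligned}
\right.
\end{equation}
where $\Box=\p_t^2-\Delta$. The counterpart of \eqref{dataE} is that, for a fixed $C_0$,
\begin{equation}\label{dataW}
\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N}+\sum_{|a|\le13}\|\w x^{1+\mu}\nabla^a(\nabla\phi_0,\phi_1)\|_{L^2}\le C_0 .
\end{equation}
Let $\Gamma$ range over the boosts $t\p_j+x_j\p_t$ and the rotations $x_j\p_k-x_k\p_j$, and let $\p^{\le k}f$ be the vector of all space-time derivatives of $f$ of order at most $k$.

\begin{theorem}\label{thm2}
There are $\ve_0,C>0$ such that, if \eqref{dataW} holds and $0<\ve<\ve_0$, then \eqref{wave} has a global classical solution $\phi\in C([0,\infty);H^{N+1})\cap C^1([0,\infty);H^N)$. For all $t\ge 0$ and every $\Gamma$,
\begin{align}
\|\p\phi(t)\|_{H^N}&\le C\ve(1+t)^{\mu/100},\label{W1}\\
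\|AB^\mu\p^{\le10}\phi\|_{L^\infty([0,\infty)\times\R^3)}&\le C\ve,\label{W2}\\
\|\p\Gamma\phi(t)\|_{H^{11}}&\le C\ve(1+t)^{\mu/100},\label{W3}\\
\|A^{\mu/2}\p^{\le7}\Gamma\phi\|_{L^\infty([0,\infty)\times\R^3)}
+\|A^{\mu/3}\p^{\le7}\Gamma\phi\|_{L^2([0,\infty);L^\infty(\R^3))}&\le C\ve.\label{W4}
\end{align}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of Gao and Yin \cite{GY}. The hypotheses are the same. In \cite{GY}, the bounds \eqref{E2} and \eqref{W2} have $B^{\mu/4}$ in place of $B^\mu$ and two derivatives fewer.
\end{remark}

\begin{remark}
Constants may depend on the fixed parameters $\mu$, $N$, $\bar\rho$ and $C_0$. The integer $N$ affects $\ve_0$ and $C$ only through the $H^N$ bounds \eqref{E1} and \eqref{W1}. The same dependence is implicit in the top-order energy estimate of \cite[Section 4]{GY}.
\end{remark}

\subsection{Previous results}

The quadratic part of \eqref{wave} satisfies the null condition, so rapidly decaying data are covered by Christodoulou \cite{Chr} and Klainerman \cite{Kl86}. Pusateri and Shatah \cite{PS} treated null forms by space-time resonances, with two powers of $|x|$ on the data. Zhang and Zhou \cite{ZZ} replace weights by slightly more than two angular derivatives. Neither hypothesis follows from \eqref{dataW}. For cubic equations, Gao, Li and Yin \cite{GLY} need only the weight $\w x^\mu$; their main tool is a weighted Strichartz estimate.

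The closest work is \cite{GY}, whose proof combines that Strichartz estimate with a bootstrap for five quantities, three of which involve $\Gamma\phi$. We take two ideas from \cite{GY}. One is the good unknown $\phi-\phi\p_t\phi$, which is modelled on a substitution of Hou, Tao and Yin \cite{HTY} and goes back in spirit to Nirenberg's example (see \cite{Kl80}) and to normal forms \cite{Shatah}. The other is the estimate of Kirchhoff's formula by a trace inequality on spheres. Our Lemmas \ref{lem:trace} and \ref{lem:free} are variants of results in \cite[Appendix B and Section 2.3]{GY}, and Lemma \ref{lem:weak} is a weak form of linear estimates in \cite{GLY,GY}. All three are proved here.

The other ingredients are classical. Integration of a radial weight in characteristic coordinates is the method of John \cite{John}, which Asakura \cite{Asa} applied to slowly decaying data. H\"older's inequality on backward light cones has long been used for semilinear equations \cite{Jor,Strauss}. Coupling a slowly growing energy to a sharp pointwise bound is the scheme of \cite{Kl86}. Our contribution is the way these are combined in Lemma \ref{lem:cone}, which removes $\Gamma$ from the existence proof.

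Apart from textbook inequalities, we quote only the local theory of symmetric hyperbolic systems and, for \eqref{W4} alone, the usual unweighted Strichartz estimate.

\subsection{Sketch of the proof}

Assume that $AB^\mu\p^{\le10}\phi$ is small. Then the energy grows at most like $(1+t)^\eta$, with $\eta$ small. The function $V=\phi-\phi\p_t\phi$ solves an equation with a cubic source. After differentiation, we bound the two factors of lowest order pointwise and obtain
\[
|\Box\p^\alpha V|\ls A^{-2}B^{-2\mu}|G|,\qquad \|G(t)\|_{H^2}\ls\ve(1+t)^\eta .
\]

If this source is measured in a weighted $L^1_tL^2_x$ norm, as in \cite{GY}, the factor $B^{-2\mu}$ is lost, since it is of size one near $|x|=t$. The resulting time integral just diverges. This is why the null structure of the cubic terms, and hence $\Gamma\phi$, enters the bootstrap in \cite{GY}.

We integrate $B^{-2\mu}$ instead of taking its supremum. The retarded fundamental solution is a positive measure on the backward light cone, and the Cauchy--Schwarz inequality for this measure separates the weight from $G$. The integral of the weight is explicit, and in it a small negative power of $B$ is as good as the same power of $A$. The integral of $|G|^2$ is controlled by the trace inequality. The result is $|\p^\alpha V|\ls\ve A^{-1}B^{-\mu}$, which closes the bootstrap.

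Section \ref{sec:pre} contains the linear estimates, and Sections \ref{sec:boot}--\ref{sec:point} carry out the argument above. The bounds for $\Gamma\phi$ are deduced afterwards in Section \ref{sec:Gamma}, with no further bootstrap. Section \ref{sec:end} concludes. The proof of Theorem \ref{thm1} uses neither Section \ref{sec:stri} nor Section \ref{sec:Gamma}.

\subsection{Notations}

\begin{itemize}
\item $\p=(\p_t,\nabla)$, $r=|x|$, $\w x=(1+|x|^2)^{1/2}$, and $\nabla^{\le k}f$ is the vector of spatial derivatives of order at most $k$. We use freely that $\|\w x^\kappa f\|_{H^k}$ and $\|\w x^\kappa\nabla^{\le k}f\|_{L^2}$ are comparable.
\item $f\ls g$ means $f\le Cg$, with $C$ independent of $\ve$ and of the length of the time interval unless stated otherwise.
\item $\eta=\min\{\mu/100,(1-2\mu)/8\}$. Thus $2\mu+4\eta<1$ and $2\mu+4\eta\le4\mu$.
\item For a function $g$ on $\R^3$,
\[
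[g]=\sup_{x\in\R^3,\ \ell\ge0}(1+\ell)\Big(\int_{\Sph}|g(x+\ell\omega)|^2\,d\omega\Big)^{1/2}.
\]
\item A \emph{free wave} is a solution of $\Box w=0$. The solution of $\Box w=F$ with zero data is
\[
\cK F(t,x)=\frac1{4\pi}\int_0^t(t-s)\int_{\Sph}F(s,x+(t-s)\omega)\,d\omega\,ds .
\]
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Integrals over spheres}

For $r=|x|>0$ and $\ell>0$, the substitution $\lambda=|x+\ell\omega|$ gives
\begin{equation}\label{radial}
\int_{\Sph}h(|x+\ell\omega|)\,d\omega=\frac{2\pi}{r\ell}\int_{|r-\ell|}^{r+\ell}\lambda h(\lambda)\,d\lambda .
\end{equation}
If $0<\kappa<1$, then $1-(B/A)^\kappa\le1-B/A=2\min(t,r)/A$, and the same holds with $1-\kappa$ in place of $\kappa$. Direct integration therefore yields
\begin{equation}\label{elem}
\int_{|t-r|}^{t+r}\frac{d\lambda}{(1+\lambda)^{1+\kappa}}\ls\frac{\min(t,r)}{AB^{\kappa}},\qquad
\int_{|t-r|}^{t+r}\frac{d\lambda}{(1+\lambda)^{\kappa}}\ls\frac{\min(t,r)}{A^{\kappa}} .
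\end{equation}
When we use these formulas, the cases $r=0$ and $t=0$ follow by continuity.

\begin{lemma}[\textbf{Trace inequalities}]\label{lem:trace}
If $f\in H^2(\R^3)$, then $[f]\ls\|f\|_{H^2}$ and $[\w x^{-1/2}f]\ls\|\nabla f\|_{H^1}$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_0^\infty$. For $g\in C_0^\infty$ we have
\[
\ell^2|g(x+\ell\omega)|^2\le2\int_\ell^\infty(|g||\nabla g|)(x+\lambda\omega)\,\lambda^2d\lambda .
\]
Integration in $\omega$ gives $[g]^2\ls\|g\|_{L^\infty}^2+\int|g||\nabla g|\,dx$. Apply this to $g=f$ and to $g=\w x^{-1/2}f$, and use the Sobolev inequality $\|f\|_{L^\infty}\ls\|\nabla f\|_{H^1}$. In the second case $|g||\nabla g|\le\w x^{-1}|f||\nabla f|+\w x^{-2}|f|^2$, whose integral is $\ls\|\nabla f\|_{L^2}^2$ by Hardy's inequality.
\end{proof}

\subsection{Weighted pointwise estimates}

\begin{lemma}[\textbf{Free waves}]\label{lem:free}
Let $0<\kappa<1/2$. The free wave with data $(w_0,w_1)\in H^3\times H^2$ satisfies
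\[
|w(t,x)|\ls A^{-1}B^{-\kappa}\,\|\w x^{1+\kappa}(\nabla w_0,w_1)\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Put $g=\w x^{1+\kappa}(\nabla w_0,w_1)$ and assume $\|g\|_{H^2}\le1$. The function $w_0$ vanishes at infinity, and $\w y\ge\w x$ on each ray $y=x+\lambda\omega$ with $\omega\cdot x\ge0$. Integrating $\nabla w_0$ along these rays and averaging in $\omega$, we get
\[
\w x^{1+\kappa}|w_0(x)|\ls\int_{\R^3}\frac{|g(y)|}{|x-y|^2}\,dy\ls\|g\|_{L^\infty}+\|g\|_{L^2}\ls1 .
\]
Now let $y=x+t\omega$. Kirchhoff's formula reads $4\pi w(t,x)=\int_{\Sph}(w_0+t\omega\cdot\nabla w_0+tw_1)(y)\,d\omega$, so
\[
|w(t,x)|\ls\int_{\Sph}\w y^{-1-\kappa}(1+t|g(y)|)\,d\omega
\ls(1+[g])\Big(\int_{\Sph}\w y^{-2-2\kappa}d\omega\Big)^{1/2}.
\]
Here $[g]\ls1$ by Lemma \ref{lem:trace}. The last integral is bounded, and by \eqref{radial} and \eqref{elem} it is also $\ls\max(t,r)^{-1}A^{-1}B^{-2\kappa}$. Hence it is $\ls A^{-2}B^{-2\kappa}$.
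\end{proof}

The next lemma is the main step. Theorem \ref{thm1} needs only the case $\nu=2$.

\begin{lemma}[\textbf{Estimate on the backward light cone}]\label{lem:cone}
Let $\nu\in\{2,3/2\}$. Suppose that
\[
|F|\le A^{-\nu}B^{-2\mu}|G|\ \text{ on }[0,T]\times\R^3,\qquad [G(s)]\le(1+s)^\eta\ \text{ for }0\le s\le T.
\]
Then, on $[0,T]\times\R^3$,
\[
|\cK F|\ls A^{-1}B^{-\mu}\quad\text{if }\nu=2,\qquad\quad |\cK F|\ls A^{-1/2-\mu}\quad\text{if }\nu=3/2 .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ and write $\ell=t-s$. Since $\cK$ is integration against a positive measure, the Cauchy--Schwarz inequality and $B^{-4\mu}\le B^{-2\mu-4\eta}$ give
\[
|\cK F|^2\le I\cdot J,\qquad I=\cK\big(A^{1+4\eta-2\nu}B^{-2\mu-4\eta}\big),\qquad J=\cK\big(A^{-1-4\eta}|G|^2\big).
\]

In $I$ we apply \eqref{radial} and change variables to $a=s+\lambda$, $b=s-\lambda$. On the domain of integration, $|t-r|\le a\le t+r$, $|b|\le a$ and $\lambda\le1+a$. As $2\mu+4\eta<1$,
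\[
I\ls\frac1r\int_{|t-r|}^{t+r}(1+a)^{2+4\eta-2\nu}\int_{-a}^a\frac{db}{(1+|b|)^{2\mu+4\eta}}\,da
\ls\frac1r\int_{|t-r|}^{t+r}(1+a)^{3-2\nu-2\mu}\,da .
\]
By \eqref{elem}, $I\ls A^{-1}B^{-2\mu}$ if $\nu=2$, and $I\ls A^{-2\mu}$ if $\nu=3/2$.

It remains to show that $J\ls A^{-1}$. If $|y-x|=\ell$, then $A(t,x)\le A(s,y)+2\ell$ and $A(s,y)\ge1+s$. Therefore
\[
\frac{A(t,x)}{(1+\ell)A(s,y)^{1+4\eta}}\le\Big(\frac1{1+\ell}+\frac2{1+s}\Big)(1+s)^{-4\eta}.
\]
Since $(1+\ell)^2\int_{\Sph}|G(s,x+\ell\omega)|^2d\omega\le(1+s)^{2\eta}$, we conclude that
\[
A(t,x)J\ls\int_0^t\Big(\frac1{1+\ell}+\frac1{1+s}\Big)\frac{ds}{(1+s)^{2\eta}}
\ls\int_0^t\Big(\frac1{(1+\ell)^{1+2\eta}}+\frac1{(1+s)^{1+2\eta}}\Big)ds\ls1.\qedhere
\]
\end{proof}

\subsection{A weighted Strichartz estimate for free waves}\label{sec:stri}

This subsection is needed only for \eqref{W4}. The Strichartz estimate \cite{GV}, \cite[Corollary 1.3]{KT} states that free waves satisfy $\|w\|_{L^q_tL^{\tilde q}_x}\ls\|(\nabla w_0,w_1)\|_{L^2}$ when $2<q<\infty$ and $1/q+3/\tilde q=1/2$. Apply it to $w$ and $\nabla w$ and use $W^{1,\tilde q}\subset L^\infty$. This gives
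\begin{equation}\label{Stri}
\|w\|_{L^q_tL^\infty_x}\ls\|(\nabla w_0,w_1)\|_{H^1},\qquad 2<q\le\infty,
\end{equation}
where the case $q=\infty$ comes from conservation of energy and Sobolev's inequality.

\begin{lemma}\label{lem:weak}
The free wave with data $(w_0,w_1)$ satisfies
\[
\|A^{\mu/2}w\|_{L^\infty_{t,x}}+\|A^{\mu/3}w\|_{L^2_tL^\infty_x}\ls\|\w x^\mu w_0\|_{H^3}+\|\w x^\mu w_1\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Let the right side be at most $1$, and fix $\chi\in C_0^\infty(\R^3)$ equal to $1$ on the unit ball. For $M\in\{1,2,4,\dots\}$ let $E_M=\{M\le A<2M\}$. Split $w=w'+w''$, where $w'$ is the free wave with data $\chi(x/\sqrt M)(w_0,w_1)$. Then
\[
\|\w x^{1+\mu/4}(\nabla w_0',w_1')\|_{H^2}\ls M^{1/2-3\mu/8},\qquad
\|(\nabla w_0'',w_1'')\|_{H^1}\ls M^{-\mu/2}.
\]
Lemma \ref{lem:free} with $\kappa=\mu/4$ gives $|w'|\ls M^{-1/2-3\mu/8}$ on $E_M$. By \eqref{Stri}, $\|w''\|_{L^q_tL^\infty_x}\ls M^{-\mu/2}$. Taking $q=\infty$, we obtain $|w|\ls M^{-\mu/2}$ on $E_M$, which is the first estimate. Taking $1/q=1/2-\mu/8$ and using H\"older's inequality on $0\le t\le2M$, we obtain
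\[
\|\mathbf 1_{E_M}w\|_{L^2_tL^\infty_x}\ls M^{1/2}M^{-1/2-3\mu/8}+M^{\mu/8}M^{-\mu/2}\ls M^{-3\mu/8}.
\]
Multiply by $M^{\mu/3}$ and sum over $M$. The sum converges because $3/8>1/3$.
\end{proof}

\section{Bootstrap assumption and energy estimate}\label{sec:boot}

From now on \eqref{dataW} holds and $\ve$ is small. For $U=(u,v)=(\p_t\phi,\nabla\phi)$, equation \eqref{wave} takes the form
\[
\p_tu=-2v\cdot\nabla u+\sum_{j,k}g^{jk}\p_jv_k,\qquad\p_tv=\nabla u,\qquad g^{jk}=(1+2u+|v|^2)\delta_{jk}-v_jv_k .
\]
We abbreviate this system as
\begin{equation}\label{sys}
\p_tU=\sum_{j=1}^3M_j(U)\p_jU .
\end{equation}
The matrices $M_j$ are polynomial in $U$. They are symmetrized by $S(U)=\operatorname{diag}(1,(g^{jk}))$, which is positive definite for $|U|<1/2$.

We use the following standard facts; see \cite[Chapter 2]{Majda} or \cite[Chapter 16]{Taylor}. There is a unique maximal solution $U\in C([0,T^*);H^N)\cap C^1([0,T^*);H^{N-1})$ with values in $\{|U|<1/2\}$. If $|U|\le1/4$ and $\nabla U$ is bounded on $[0,T^*)\times\R^3$, then $T^*=\infty$. As long as $|U|\le1/4$,
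\begin{equation}\label{tame}
\|U(t)\|_{H^k}\le C_k\|U(0)\|_{H^k}\exp\Big(C_k\int_0^t\|\nabla U(s)\|_{L^\infty}ds\Big),\qquad k\le N .
\end{equation}
The last bound results from differentiating $\sum_{|a|\le k}\int S(U)\nabla^aU\cdot\nabla^aU\,dx$ in time and using Moser's commutator estimate.

The function $\phi=\ve\phi_0+\int_0^tu\,ds$ has $\nabla\phi=v$. It therefore solves \eqref{wave} and belongs to $C([0,T^*);H^{N+1})\cap C^1([0,T^*);H^N)$.

Time derivatives can be traded for spatial ones. By \eqref{sys} and induction, $\p^\alpha U$ is a linear combination of products $\nabla^{a_1}U\cdots\nabla^{a_m}U$ with $m\ge1$ and $\sum|a_i|=|\alpha|$. If $|\alpha|\le15$, at most one $|a_i|$ exceeds $7$. Hence
\begin{equation}\label{time}
|\p^{\le k}U|\ls|\nabla^{\le k}U|\qquad(0\le k\le15),
\end{equation}
with a constant depending only on a bound for $|\nabla^{\le7}U|$.

The only quantity in our bootstrap is
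\[
X(T)=\|AB^\mu\p^{\le10}\phi\|_{L^\infty([0,T]\times\R^3)},\qquad0\le T<T^* .
\]

\begin{lemma}\label{lem:cont}
We have $X(0)\ls\ve$. The function $X$ is finite and continuous on $[0,T^*)$, and $\w x^{1+\mu}U\in L^\infty(0,T;H^{13})$ for every $T<T^*$.
\end{lemma}

\begin{proof}
By \eqref{dataW}, \eqref{time} and Sobolev's inequality, $\w x^{1+\mu}|\p^{\le10}U(0)|\ls\ve$. Lemma \ref{lem:free} at $t=0$ gives $\w x^{1+\mu}|\phi(0)|\ls\ve$. Thus $X(0)\ls\ve$.

In the rest of this proof, bounds may depend on $T$. For $0<\delta\le1$ let $\theta=\w x^{1+\mu}\w{\delta x}^{-1-\mu}$. The bounded weight $\theta$ makes $Y=\theta U$ a solution of the linear symmetrizable system
\[
\p_tY=\sum_jM_j(U)\big(\p_jY-(\p_j\log\theta)Y\big).
\]
Its coefficients and their spatial derivatives up to order $13$ are bounded on $[0,T]\times\R^3$, uniformly in $\delta$. The linear $H^{13}$ energy estimate therefore bounds $Y$ uniformly in $\delta$. Letting $\delta\to0$ proves the last assertion.

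By \eqref{time} and Sobolev's inequality, $\w x^{1+\mu}\p^{\le10}U$ is now bounded on $[0,T]\times\R^3$. So is $\w x^{1+\mu}\phi$, by integration in time. Hence $AB^\mu\p^{\le10}\phi$ is bounded and Lipschitz in $t\in[0,T]$, uniformly in $x$.
\end{proof}

In what follows we fix $T<T^*$ and make the \emph{bootstrap assumption}
\begin{equation}\label{BA}
X:=X(T)\le c,
\end{equation}
where $c\in(0,1/4]$ is a small constant independent of $\ve$ and $T$. Then $|U|\le1/4$ and $\|\nabla U(t)\|_{L^\infty}\ls X(1+t)^{-1}$ on $[0,T]$, so \eqref{tame} gives
\begin{equation}\label{growth}
\|U(t)\|_{H^k}\le C_k'\,\ve(1+t)^{C_k'X},\qquad k\le N .
\end{equation}
We require $C_{15}'c\le\eta$. With \eqref{time}, this yields the energy estimate
\begin{equation}\label{energy}
\|\p^{\le15}U(t)\|_{L^2}\ls\ve(1+t)^\eta,\qquad0\le t\le T .
\end{equation}

\section{Equation of the good unknown}\label{sec:V}

Following \cite{GY}, put $V=\phi-\phi\p_t\phi$. With $Q=\p_t\phi\,\p_t^2\phi-\nabla\phi\cdot\nabla\p_t\phi$, equation \eqref{wave} and the product rule give
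\[
\Box\phi=2Q-2\p_t\phi\,\Box\phi+\cC,\qquad
\Box(\phi\p_t\phi)=2Q+\p_t\phi\,\Box\phi+\phi\,\p_t\Box\phi .
\]
Subtracting, and using $\Box\phi=\cN$, we find
\begin{equation}\label{eqV}
\Box V=\cR:=\cC-3\p_t\phi\,\cN-\phi\,\p_t\cN .
\end{equation}
We need only the following information about $\cR$. It is a linear combination of products of three or four factors $\p^\beta\phi$. Each factor has order $|\beta|\le3$, and the total order of each product is $4$ or $5$.

\begin{lemma}\label{lem:prod}
Under \eqref{BA}, on $[0,T]\times\R^3$,
\begin{align}
|\p^{\le k}\cR|&\ls X^2A^{-2}B^{-2\mu}|\p^{\le k+2}U|\qquad(k\le12),\label{R}\\
|\p^{\le k}(\phi\p_t\phi)|&\ls XA^{-1}B^{-\mu}|\p^{\le k}U|\qquad(k\le13).\label{P}
\end{align}
Moreover,
\begin{equation}\label{dataV}
\|\w x^{1+\mu}\p^{\le12}\p V(0)\|_{L^2}\ls\ve .
\end{equation}
\end{lemma}

\begin{proof}
Expand by the Leibniz rule. Every product that appears has total order at most $17$. So all factors except one of highest order have order at most $8$, and each of them is bounded by $XA^{-1}B^{-\mu}\le1$. The remaining factor has order at least $1$. Its order is at most $k+3$ in \eqref{R} and at most $k+1$ in \eqref{P}. This proves both bounds. By \eqref{P} and \eqref{time}, $|\p^{\le12}\p V|\ls|\nabla^{\le13}U|$, and \eqref{dataV} follows from \eqref{dataW}.
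\end{proof}

\section{Weighted pointwise estimates for $\phi$}\label{sec:point}

\begin{lemma}\label{lem:close}
If $c$ is small enough and $\ve\le1$, then \eqref{BA} implies $X\le C_1\ve$, where $C_1$ does not depend on $\ve$ or $T$.
\end{lemma}

\begin{proof}
For $|\alpha|\le10$, write $\p^\alpha V$ as the sum of $\cK(\p^\alpha\cR)$ and the free wave with the same data as $\p^\alpha V$. By \eqref{dataV} and Lemma \ref{lem:free}, the free wave is $O(\ve A^{-1}B^{-\mu})$. By \eqref{R}, Lemma \ref{lem:trace} and \eqref{energy},
\[
|\p^\alpha\cR|\ls A^{-2}B^{-2\mu}|\p^{\le12}U|,\qquad
[\p^{\le12}U(s)]\ls\|\p^{\le14}U(s)\|_{L^2}\ls\ve(1+s)^\eta .
\]
Lemma \ref{lem:cone} with $\nu=2$ gives $|\cK(\p^\alpha\cR)|\ls\ve A^{-1}B^{-\mu}$. Hence $AB^\mu|\p^{\le10}V|\ls\ve$.

Since $\phi=V+\phi\p_t\phi$, it follows from \eqref{P} and \eqref{time} that
\[
X\ls\ve+X\sup_{0\le t\le T}\|\nabla^{\le10}U(t)\|_{L^\infty}.
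\]
Landau's inequality $\|\nabla f\|_{L^\infty}^2\ls\|f\|_{L^\infty}\|\nabla^2f\|_{L^\infty}$, the definition of $X$, and \eqref{energy} with Sobolev's inequality give
\[
\|\nabla^{\le10}U(t)\|_{L^\infty}^2\ls\|\nabla^{\le9}U(t)\|_{L^\infty}\|\nabla^{\le11}U(t)\|_{L^\infty}
\ls X(1+t)^{-1}\,\ve(1+t)^\eta\le c .
\]
Thus $X\ls\ve+c^{1/2}X$. For small $c$ the last term can be absorbed.
\end{proof}

\section{Estimates for $\Gamma\phi$}\label{sec:Gamma}

We keep assumption \eqref{BA}, so that $X\ls\ve$ by Lemma \ref{lem:close}. Each $\Gamma$ commutes with $\Box$, and its commutator with a translation is a linear combination of translations. Since its coefficients are linear in $(t,x)$,
\begin{equation}\label{crude}
|\p^{\le k}\Gamma f|\ls A|\p^{\le k}\p f| .
\end{equation}
In particular, \eqref{dataV} implies
\begin{equation}\label{dataG}
\|\w x^\mu\p^{\le12}\Gamma V(0)\|_{L^2}\ls\ve .
\end{equation}

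\begin{lemma}[\textbf{Energy estimate}]\label{lem:GE}
For $0\le t\le T$, $\ \|\p^{\le11}\p\Gamma\phi(t)\|_{L^2}\ls\ve(1+t)^\eta$.
\end{lemma}

\begin{proof}
By \eqref{crude}, \eqref{R} and \eqref{energy},
\[
\|\p^{\le11}\Gamma\cR(t)\|_{L^2}\ls(1+t)^{-1}\|\p^{\le14}U(t)\|_{L^2}\ls\ve(1+t)^{\eta-1}.
\]
The energy inequality for $\Box\p^\alpha\Gamma V=\p^\alpha\Gamma\cR$, $|\alpha|\le11$, and \eqref{dataG} give the stated bound for $V$ in place of $\phi$. For the difference, \eqref{crude} and \eqref{P} give $|\p^{\le12}\Gamma(\phi\p_t\phi)|\ls|\p^{\le13}U|$, and \eqref{energy} applies.
\end{proof}

\begin{lemma}[\textbf{Pointwise and Strichartz estimates}]\label{lem:GP}
On $[0,T]\times\R^3$,
\[
\|A^{\mu/2}\p^{\le7}\Gamma\phi\|_{L^\infty_{t,x}}+\|A^{\mu/3}\p^{\le7}\Gamma\phi\|_{L^2_tL^\infty_x}\ls\ve .
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le7$, and let $w$ be the free wave with the same data as $\p^\alpha\Gamma V$. Then
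\[
\p^\alpha\Gamma\phi=w+\cK(\p^\alpha\Gamma\cR)+\p^\alpha\Gamma(\phi\p_t\phi).
\]
The term $w$ satisfies both bounds by \eqref{dataG} and Lemma \ref{lem:weak}. Both norms of the function $A^{-1/2-\mu}$ are finite, so it suffices to show that the other two terms are $O(\ve A^{-1/2-\mu})$. For the last term, \eqref{crude} gives
\[
|\p^\alpha\Gamma(\phi\p_t\phi)|\ls A|\p^{\le9}\phi|^2\ls\ve^2A^{-1}\le\ve A^{-1/2-\mu}.
\]

Now expand $\p^\alpha\Gamma\cR$. In each product, one factor is a component of $f=(\p^{\le10}\Gamma\phi,\p^{\le9}U)$, where the second entry accounts for commutators. The other two or three factors are components of $\p^{\le10}\phi$. Since $\w x\le A$,
\[
|\p^\alpha\Gamma\cR|\ls A^{-2}B^{-2\mu}|f|\le A^{-3/2}B^{-2\mu}|G|,\qquad G=\w x^{-1/2}f .
\]
By \eqref{crude}, \eqref{time} and Lemma \ref{lem:cont}, $f(s)\in H^2$. Lemmas \ref{lem:trace} and \ref{lem:GE} and \eqref{energy} therefore give
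\[
[G(s)]\ls\|\nabla f(s)\|_{H^1}\ls\ve(1+s)^\eta .
\]
Lemma \ref{lem:cone} with $\nu=3/2$ yields $|\cK(\p^\alpha\Gamma\cR)|\ls\ve A^{-1/2-\mu}$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm1}}\label{sec:end}

\subsection{Proof of Theorem \ref{thm2}}

Fix $c$ and $C_1$ as in Lemma \ref{lem:close}. Take $\ve_0\le1$ so small that $C_1\ve_0<c$ and that $X(0)<c$ for $\ve<\ve_0$. By Lemma \ref{lem:cont}, $X$ is continuous. By Lemma \ref{lem:close}, it never takes the value $c$. Hence $X(T)\le C_1\ve$ for all $T<T^*$. In particular $|U|\le1/4$ and $\nabla U$ is bounded, so $T^*=\infty$ and \eqref{W2} holds.

If also $C_N'C_1\ve_0\le\mu/100$, then \eqref{growth} gives \eqref{W1}. Finally, Lemmas \ref{lem:GE} and \ref{lem:GP} hold for every $T$ with uniform constants, and they give \eqref{W3} and \eqref{W4}.\qed

\subsection{Proof of Theorem \ref{thm1}}

Define $\phi_0$ and $\phi_1$ by
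\[
\widehat{\phi_0}(\xi)=-\frac{i\xi\cdot\widehat{v_0}(\xi)}{|\xi|^2},\qquad
2\ve\phi_1=\frac{\bar\rho^2}{(\bar\rho+\ve\rho_0)^2}-1-\ve^2|v_0|^2 .
\]
Since $\rot v_0=0$, we have $\nabla\phi_0=v_0$. Hardy's inequality in $\xi$ gives $\|\phi_0\|_{L^2}\ls\||x|v_0\|_{L^2}$. The function $\ve\phi_1$ is a smooth function of $\ve(\rho_0,v_0)$ that vanishes at the origin. So $\|\phi_1\|_{H^N}\ls1$ by Moser's estimate. The derivatives of $(\rho_0,v_0)$ up to order $13$ are bounded, so the chain rule gives $|\nabla^{\le13}\phi_1|\ls|\nabla^{\le13}(\rho_0,v_0)|$. Thus \eqref{dataW} holds, uniformly for small $\ve$.

Let $\phi$ be the solution from Theorem \ref{thm2}, and define $(\rho,v)$ by \eqref{Bernoulli}. This pair has the prescribed data, and \eqref{wave} is its mass equation. The momentum equation follows from the mass equation and
\[
\p_tv+v\cdot\nabla v=\nabla\Big(\p_t\phi+\frac12|\nabla\phi|^2\Big)=\nabla\frac{\bar\rho^2}{2\rho^2}=-\frac{\nabla p}{\rho}.
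\]
Finally, $(\rho-\bar\rho,v)$ is a smooth function of $U$ that vanishes at $U=0$. Moser's estimate and \eqref{W1} give the stated regularity and \eqref{E1}. The chain rule and \eqref{W2} give \eqref{E2}, and in particular $\rho>\bar\rho/2$ for small $\ve$.\qed

\end{document}
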